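\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathptmx}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\def\gap{\vspace{.3cm}\noindent}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\HH{\mathbb H}
\def\FF{\mathbb F}
\def\TT{\mathbb T}
\def\Bcal{\mathcal B}
\def\Ncal{\mathcal N}
\def\bdy{\partial}
\def\PSL{\operatorname{PSL}}
\def\PGL{\operatorname{PGL}}
\def\Mt{\widetilde M}

\title{Virtual Nonpositively Curved Pavings of Dehn Fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if an orientable hyperbolic 3-manifold is made of regular ideal cubes, then every Dehn filling along slopes of combinatorial length at least $6$ has a finite cover that is homeomorphic to a nonpositively curved cube complex. The same conclusion follows for $p/q$ surgery on the figure-eight knot whenever $p$ is even, apart from nine slopes. By a theorem of Li, only finitely many of these surgeries are themselves homeomorphic to such a complex. The proof is a cut-and-paste operation on a totally geodesic surface, carried out in a cover supplied by the malnormal special quotient theorem.
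\end{abstract}

\maketitle

\section{Introduction}

This paper is about recognizing the geometry of a closed 3-manifold from local combinatorial data. Cooper and Thurston \cite{CT} proved that every closed orientable 3-manifold has a \emph{paving}, that is, a decomposition into cubes, with $3$, $4$ or $5$ cubes around each edge. Cooper, Mavrakis and Patel \cite{CMP1} have begun a program to characterize each Thurston geometry by finitely many local models, and they carry it out for Sol in \cite{CMP2}.

For hyperbolic geometry there is a classical local condition that produces a metric directly. By Gromov's criterion \cite{Gromov}, a paving by unit Euclidean cubes is \emph{nonpositively curved (NPC)} exactly when its vertex links are flag complexes. These pavings were studied by Aitchison and Rubinstein \cite{AR90}, and for a time it was thought that every closed hyperbolic 3-manifold might have one. This was disproved by Li \cite[Theorem 3]{Li}.

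\begin{theorem}[Li]\label{Li thm}
Let $N$ be an orientable irreducible 3-manifold whose boundary is an incompressible torus, and which contains no closed non-peripheral embedded incompressible surface. Then only finitely many Dehn fillings of $N$ have an NPC paving.
\end{theorem}

The basic example is the exterior of the figure-eight knot. Since geometry is unchanged by finite covers, one is left with the following question: \emph{does every closed hyperbolic 3-manifold have a finite cover with an NPC paving?} The cubulation of Kahn--Markovic and Bergeron--Wise \cite{KM,BW} does not answer it, because the resulting cube complex is only homotopy equivalent to the manifold and may have large dimension. Li's manifolds are the natural candidates for a counterexample. The question is not settled here in general. It is answered affirmatively for a large family of Dehn fillings that includes infinitely many of Li's manifolds.

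A finite-volume orientable hyperbolic 3-manifold is \emph{cubical} if it is obtained by gluing regular ideal cubes along their faces. The corners of the cubes triangulate each cusp torus. The \emph{length} $|s|$ of a slope $s$ is the least number of edges in a closed edge path that represents it. The main result is:

\begin{theorem}\label{main thm}
(a) Suppose that $N$ is cubical, and that $M$ is obtained by filling each cusp of $N$ along a slope of length at least $6$. Then $M$ is hyperbolic, and some finite cover of $M$ has an NPC paving.\\
(b) Suppose that $p,q$ are coprime, $p$ is even, and $p/q\notin\{0,\pm2,\pm4,\pm6,\pm8\}$. Then $p/q$ surgery on the figure-eight knot has a finite cover with an NPC paving.
\end{theorem}

The surgeries $0,\pm2,\pm4$ are not hyperbolic \cite{Thurston}, and the first of them is a Sol bundle. Thus (b) treats every hyperbolic surgery with $p$ even other than $\pm6$ and $\pm8$. Together with Theorem~\ref{Li thm}, it gives infinitely many closed hyperbolic 3-manifolds that have no NPC paving but are finitely covered by manifolds that do. These appear to be the first such examples.

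The proof starts from the surface formed by the mid-squares of the ideal cubes. This surface, and the fact that it survives most Dehn fillings, are due to Aitchison and Rubinstein \cite{AR92,AR99}. It is not dual to a paving of $M$, because its complementary regions are solid tori. Each solid torus has to be cut by a meridian disc, and that disc has to be continued to a closed surface without creating positive curvature.

The new step is a way to do this. The surface is doubled, and it is cut and pasted along the double curves that a meridian crosses. After that the meridian lies on a single sheet, and this sheet is compressed. The operation preserves the link condition as long as the double curves involved stay away from each other.

In $M$ they need not, and this is the reason for passing to a cover. As in Agol's proof of the virtual Haken conjecture \cite{Agol}, group-theoretic Dehn filling is used to make the relevant subgroups finite. This gives covers in which the solid tori are very much longer than the double curves. Each solid torus needs only one disc, so there is room to choose the discs without conflict.

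Section~\ref{sec: pavings} recalls the duality between pavings and immersed surfaces. Section~\ref{sec: cubical} describes cubical manifolds and their fillings. Section~\ref{sec: bands} introduces bands, which record the meridians, and Section~\ref{sec: covers} produces the cover. The main theorem is proved in Section~\ref{sec: main}.

\section{Pavings}\label{sec: pavings}

A \emph{paving} of a closed 3-manifold is a homeomorphism to a complex obtained from finitely many unit cubes by pairing their faces isometrically. A simplicial complex is \emph{flag} if every set of pairwise adjacent vertices spans a simplex. The paving is NPC if and only if the link of every vertex is a flag simplicial complex \cite{Gromov}.

Suppose that $\Sigma$ is a surface that is properly immersed in a 3-manifold and is in general position. The \emph{vertices} of $\Sigma$ are its triple points. They divide the double curves into \emph{edges}, and the double curves divide $\Sigma$ into \emph{faces}. A \emph{cell} of $\Sigma$ is the completion, in the path metric, of a component of the complement. A cell is called \emph{flag} if it is a compact ball and the pattern of vertices, edges and faces on its boundary is dual to a flag triangulation of $S^2$. For example, a prism over a polygon with at least four sides is flag. The following is standard, see \cite{AR90}.

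\begin{proposition}\label{dual paving}
Suppose that $M$ is a closed 3-manifold with torsion-free fundamental group, and $\Sigma$ is a closed surface immersed in $M$ in general position. If every cell of the preimage of $\Sigma$ in the universal cover is flag, then $M$ has an NPC paving with one cube for each vertex of $\Sigma$.
\end{proposition}

\begin{proof}
The edges, faces and cells in the universal cover are compact, so they have trivial stabilizers and project to a cell decomposition of $M$. Near a vertex this is the decomposition of $\mathbb R^3$ by the coordinate planes. Hence the dual decomposition is a paving with one cube for each vertex of $\Sigma$. It has a vertex for each cell of $\Sigma$, and the link of that vertex is dual to the boundary of the cell.
\end{proof}

A cycle in a simplicial complex is \emph{induced} if it is embedded and no edge joins two of its non-consecutive vertices. Apart from prisms, the flag cells below are all recognized as follows.

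\begin{lemma}\label{coning}
Suppose that $G\subset S^2$ is a flag complex, and each component of $S^2\setminus G$ is an open disc bounded by an induced cycle of length at least $4$. Then coning off these cycles gives a flag triangulation of $S^2$.
\end{lemma}

\begin{proof}
No two cone points are adjacent. A set of pairwise adjacent vertices that contains no cone point spans a simplex of $G$. If it contains a cone point, then its other members are pairwise adjacent vertices of the corresponding cycle. So there are at most two of them, and if there are two then they span an edge of the cycle.
\end{proof}

\section{Cubical Manifolds}\label{sec: cubical}

The regular ideal cube has dihedral angle $\pi/3$, and reflection in its faces generates a tessellation of $\HH^3$ with six cubes around each edge. A cubical manifold is a quotient $N=\HH^3/\Lambda$, where $\Lambda$ is a torsion-free orientation-preserving lattice that preserves this tessellation.

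Each cube has three planes of symmetry that are orthogonal to four of its edges. Such a plane is orthogonal to the faces that it crosses, so it is a union of mid-squares of cubes. These planes meet at right angles, and three of them pass through the center of each cube. They project to a closed totally geodesic surface $\Sigma$, immersed in $N$ in general position, with one vertex for each cube.

In $\HH^3$ there is one cell for each ideal vertex, and its faces are regular right-angled hexagons. Put the ideal vertex at $\infty$ in the upper half-space. After scaling, the cell is the region above a family of unit hemispheres centered at the vertices of an equilateral triangulation $\TT$ of the plane. The boundary of the cell is dual to $\TT$, which is also the triangulation given by the corners of the cubes. Adjacent hemispheres are orthogonal, so the edges of $\TT$ have length $\sqrt2$. The open horoball above height $1$ lies in the interior of the cell. Hence these horoballs project to disjoint embedded cusp neighborhoods in $N\setminus\Sigma$.

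A slope $s$ on a cusp is a translation of $\TT$. There are edge vectors $e_1,e_2$ at an angle of $\pi/3$ such that
\begin{equation}\label{slope}
s=ae_1+be_2,\qquad a,b\ge0,\qquad |s|=a+b.
\end{equation}
If $|s|\ge6$, then the Euclidean length of $s$ is
$$\sqrt{2(a^2+ab+b^2)}\ \ge\ \sqrt{3/2}\cdot|s|\ >\ 2\pi.$$

From now on $M$ is as in Theorem~\ref{main thm}(a), and $\Gamma=\pi_1M$. Shrink the cusp neighborhoods slightly and apply the Gromov--Thurston $2\pi$ theorem \cite{BH}. This gives a Riemannian metric of negative curvature on $M$ that agrees with the hyperbolic metric near $\Sigma$, and for which the cores of the added solid tori are geodesics. This metric is used throughout. By geometrization \cite{MT}, the manifold $M$ also has a hyperbolic structure.

The preimage of $\Sigma$ in the universal cover $\Mt$ is a locally finite union of totally geodesic planes, called \emph{walls}. Two walls that meet do so orthogonally along a geodesic, called a \emph{line}. Until Section~\ref{sec: main}, the words vertex, edge, face and cell refer to this system of walls. Each cell is an intersection of half-spaces, so it is convex. It follows that a wall that meets a cell does so in exactly one face, and a line that meets a cell does so in exactly one edge.

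The cells of $\Sigma$ in $M$ are solid tori, and their cores have infinite order in $\Gamma$. Thus a cell $V\subset\Mt$ is an infinite solid cylinder with infinite cyclic stabilizer. Its boundary is dual to the triangulated cylinder
$$L_V=\TT/\langle s\rangle,$$
where $s$ is the filling slope. This is a flag complex because $|s|\ge4$. The next lemma is a form of Andreev's lemma.

\begin{lemma}\label{Andreev}
If the walls that contain two faces of a cell $V$ intersect, then so do the faces.
\end{lemma}

\begin{proof}
Let $h$ be a face of $V$, contained in the wall $A$. Given $x\in A$, let $y$ be the point of $h$ closest to $x$. The dihedral angles of $V$ are right angles, so the tangent cone of $V$ at $y$ is the product of the tangent cone of $h$ with a ray normal to $A$. Hence $y$ is also the point of the convex set $V$ closest to $x$. If $x$ lies in both walls, then $y$ lies in both faces.
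\end{proof}

\section{Bands}\label{sec: bands}

Let $V$ be a cell, write its slope as in \eqref{slope}, and set $k=|s|$. Choose a cycle $(p_j)_{j\in\ZZ/k}$ in $L_V$ with $p_0=0$ that takes $a$ steps equal to $e_1$ and $b$ steps equal to $e_2$. Let $h_j$ be the face of $V$ dual to $p_j$, and let $A_j$ be the wall that contains $h_j$.

\begin{definition}
The annulus $B=\bigcup h_j$ is a \emph{band} in $V$. Its \emph{rungs} are the edges $h_j\cap h_{j+1}$, and its \emph{lines} are the lines $\ell_j=A_j\cap A_{j+1}$.
\end{definition}

A core curve of $B$ that crosses each rung once bounds a properly embedded disc in $V$, called the \emph{disc of $B$}. Fix representatives $V_1,\dots,V_r$ for the $\Gamma$-orbits of cells, and fix a band $B_i$ in $V_i$ together with its disc. In what follows a band is always a $\Gamma$-translate of some $B_i$.

The face $h_j$ is \emph{straight} if $p_j-p_{j-1}=p_{j+1}-p_j$. Then its two rungs are opposite sides of the hexagon. Otherwise $h_j$ is a \emph{turn}. In that case the rungs are joined by three sides along one component of $\bdy B$, and by a single side, the \emph{short side}, along the other. Let $h_j'$ denote the other face in $A_j$ that contains the short side. Left and right turns alternate, so the short sides alternate between the two components of $\bdy B$. In particular, each component of $\bdy B$ contains exactly $k$ vertices that are not on rungs.

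\begin{lemma}\label{lattice lemma}
(1) The vertices $p_i$ and $p_j$ are adjacent only if $i-j=\pm1$. Given any vertex of $L_V$, the $p_i$ that are equal or adjacent to it are among three consecutive ones.\\
(2) The neighbors of the cycle $(p_j)$ form two induced cycles of length $k$, one on each side.\\
(3) Suppose that $S\subset L_V$ is an edge, or a path of two edges whose ends are not adjacent. Then the neighbors of $S$ form an induced cycle of length $8$ or $10$ that bounds the star of $S$.
\end{lemma}

\begin{proof}
Define the \emph{level} of $xe_1+ye_2$ to be $x+y\in\ZZ/k$, and set $d=e_2-e_1$. The vertices of a given level form a bi-infinite path in the direction $d$. The levels of adjacent vertices differ by at most $1$, and $p_j$ has level $j$. This proves (1).

The neighbors of $p_j$ at level $j$ are $p_j\pm d$. Its two neighbors at level $j+1$ differ by $d$ and one of them is $p_{j+1}$, and similarly at level $j-1$. So the neighbors of the cycle form its translates by $d$ and $-d$. These are induced by (1), which proves (2).

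For (3), first work in $\TT$. After a symmetry, $S$ has vertices $q_0,\dots,q_m$ with $m\le2$ and steps in $\{e_1,e_2\}$. Its neighbors, in cyclic order, are
$$q_0-e_1,\quad q_0+d,\ \dots,\ q_m+d,\quad q_m+e_2,\quad q_m+e_1,\quad q_m-d,\ \dots,\ q_0-d,\quad q_0-e_2,$$
and only consecutive ones are adjacent. The star of $S$ has diameter at most $4$ and $|s|\ge6$, so the star is at distance at least $2$ from its translates by non-zero multiples of $s$. Hence the cycle is still embedded and induced in $L_V$.
\end{proof}

By Lemmas~\ref{Andreev} and \ref{lattice lemma}(1), distinct walls $A_i$ and $A_j$ are disjoint unless $i-j=\pm1$. So the lines of a band are pairwise disjoint. They all meet $V$, but they separate as soon as they leave it.

\begin{lemma}\label{other cells}
A cell $C\ne V$ meets at most two lines of $B$. If it meets two, then they are $\ell_{j-1}$ and $\ell_j$ for some $j$, and they meet $C$ in disjoint sides of the face $C\cap A_j$.
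\end{lemma}

\begin{proof}
A generic geodesic from the interior of $V$ to the interior of $C$ leaves $V$ through a face $f$, and the wall $P$ containing $f$ separates these interiors. If $A_i$ meets $C$ then it meets $P$, so $h_i$ meets $f$ by Lemma~\ref{Andreev}. By Lemma~\ref{lattice lemma}(1) there is $j$ such that $i\in\{j-1,j,j+1\}$ for all such $i$. The only lines of $B$ that lie in two of these three walls are $\ell_{j-1}$ and $\ell_j$.
\end{proof}

Let $\rho$ be an upper bound for the diameter of the union of a band and its disc. All faces are isometric, so $\rho$ also bounds the diameter of a face. Set $R=10\rho$. Given a set $\Bcal$ of bands, a line is \emph{marked} if it is a line of some member of $\Bcal$. A vertex or an edge is \emph{marked} if it is contained in a marked line.

\begin{definition}
A non-empty set $\Bcal$ of bands is \emph{sparse} if, for every closed ball of radius $R$ in $\Mt$, all the marked lines that meet the ball are lines of a single member of $\Bcal$.
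\end{definition}

Two members of a sparse set are allowed to share a line. The next lemma lists all the local configurations that occur.

\begin{lemma}\label{local structure}
Suppose that $\Bcal$ is sparse.\\
(1) The marked lines are pairwise disjoint, and so are the discs of the members of $\Bcal$. The only marked lines within distance $9\rho$ of a band $B\in\Bcal$ are the lines of $B$.\\
(2) A face with no marked side has at most two marked vertices. Every other face has one or two marked sides, and their endpoints are its only marked vertices. The faces with two marked sides are the faces $h_j$ of the members of $\Bcal$, and the faces $h_j'$ at their turns.\\
(3) An unmarked edge with both endpoints marked is the short side of a turn of a member of $\Bcal$. No two such edges meet.\\
(4) For a cell $C$, consider the subgraph of $L_C$ dual to the marked edges of $C$. Each of its components is an edge, or a path of two edges whose ends are not adjacent, or the cycle dual to a member of $\Bcal$ that is a band in $C$. Distinct components have disjoint closed stars.
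\end{lemma}

\begin{proof}
(1) Two marked lines that meet are lines of one band, so they are equal. Next observe that if every line of a band $B$ in $V$ is a line of a band $B'$, then $B'=B$. Indeed, $B'$ has more than two lines that meet $V$, so it is a band in $V$ by Lemma~\ref{other cells}, and its cycle contains that of $B$. Applying this to a ball of radius $R$ centered on $B$ proves the last statement. If the discs of $B,B''\in\Bcal$ meet, it now follows that every line of $B''$ is a line of $B$, so $B''=B$.

\gap
(2) The marked lines that meet a face $f$ are lines of one member $B$ of $\Bcal$, a band in $V$ say. The face lies in two cells, and at least one of them is not $V$. By Lemma~\ref{other cells}, at most two marked lines meet $f$. If there are fewer than two, or if neither contains a side of $f$, there is nothing more to prove. Otherwise they are $\ell_{j-1}$ and $\ell_j$, and by symmetry we may assume that $\ell_{j-1}$ contains a side of $f$. Then $f$ lies in $A_{j-1}$ or $A_j$. It meets $\ell_j\subset A_{j+1}$, which is disjoint from $A_{j-1}$, so $f\subset A_j$. Hence $\ell_j$ also contains a side of $f$.

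Two disjoint sides of a regular right-angled hexagon have a common perpendicular in the hexagon. So both $f$ and $h_j$ contain the common perpendicular of $\ell_{j-1}$ and $\ell_j$, which is unique because the curvature is negative. If $h_j$ is straight, this segment crosses the interior of $h_j$, so $f=h_j$. If $h_j$ is a turn, it is the short side, so $f$ is $h_j$ or $h_j'$.

\gap
(3) The marked lines through the two endpoints belong to one band, and they both meet the four cells around the edge. By Lemma~\ref{other cells} they are $\ell_{j-1}$ and $\ell_j$. The edge is their common perpendicular, so it is the short side of $h_j$. By (1), two such edges that meet are the short sides of two adjacent faces of one band. But those lie on different components of the boundary of the band.

\gap
(4) Let $e$ be a marked edge of $C$. If $e$ is a rung of a member $B$ of $\Bcal$ that is a band in $C$, then by (1) the only marked edges of $C$ within $9\rho$ of $B$ are its rungs. Otherwise, the marked lines within $9\rho$ of $e$ belong to a band in a different cell. By Lemma~\ref{other cells} there is then at most one other marked edge of $C$ within $9\rho$ of $e$, and if there is one, the two are disjoint sides of a face. This gives the list of components. If the closed stars of two components meet, then they contain edges whose duals are within $3\rho$ of each other, so the components coincide.
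\end{proof}

\section{Sparse Families in Finite Covers}\label{sec: covers}

In this section a periodic sparse set is constructed that has a band in every cell. The lines and the lifts of the cores cover finitely many closed geodesics in $M$. It follows that they have \emph{bounded overlap}: for each $c$ there is $c'$ such that the $c$-neighborhoods of any two distinct ones intersect in a set of diameter at most $c'$.

The stabilizer of a line $\ell$ is a maximal cyclic subgroup $\langle a_\ell\rangle$ of $\Gamma$. Let $\tau_\ell$ be the translation length of $a_\ell$, and define the normal subgroup
$$\Ncal_n=\langle\ a_\ell^{\,n}\ :\ \ell\textnormal{ is a line}\ \rangle.$$
Two known results about these subgroups are needed. The group $\Gamma$ is word-hyperbolic, and it is virtually compact special by Agol's theorem \cite{Agol}. Representatives of the conjugacy classes of the $\langle a_\ell\rangle$ form a finite malnormal collection of quasiconvex subgroups. So the first result is a case of Wise's malnormal special quotient theorem \cite{Wise}, see also \cite{AGM}.

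\begin{theorem}\label{MSQT}
There is $n_0>0$ such that $\Gamma/\Ncal_n$ is virtually special, and hence residually finite, for every positive multiple $n$ of $n_0$.
\end{theorem}

The second is Greendlinger's lemma from small cancellation theory over hyperbolic groups \cite{Olshanskii,Delzant}, in the case where the relators are large powers of fixed elements.

\begin{theorem}\label{Greendlinger}
There is $\delta>0$ such that the following holds for all sufficiently large $n$. If $1\ne w\in\Ncal_n$ and $x\in\Mt$, then there is a line $\ell$ such that the geodesic $[x,wx]$ has a subsegment of length at least $\frac34n\tau_\ell$ in the $\delta$-neighborhood of $\ell$.
\end{theorem}

\begin{lemma}\label{one orbit}
For all sufficiently large $n$,\\
(1) the stabilizer of every cell injects into $\Gamma/\Ncal_n$, and\\
(2) the orbit $\Ncal_nB$ of every band $B$ is sparse.
\end{lemma}

\begin{proof}
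In this proof \emph{bounded} means bounded independently of $n$. For (1), suppose that $w$ stabilizes a cell and take $x$ on the lift of the core that lies in this cell. Then $[x,wx]$ has bounded overlap with every line, so Theorem~\ref{Greendlinger} shows that $w\notin\Ncal_n$ unless $w=1$.

For (2) it suffices to consider the finitely many bands $B=B_i$.

\gap
\textbf{Claim:} If two lines of members of $\Ncal_nB$ come within $2R$ of each other, then they are lines of a single member of $\Ncal_nB$.

\gap
\textbf{Proof of Claim:} After a translation, the two lines are $\ell$ and $w\ell'$, where $w\in\Ncal_n$ and $\ell,\ell'$ are lines of $B$, possibly equal. It is enough to show that
\begin{equation}\label{double coset}
w\in\langle a_\ell^{\,n}\rangle\,\langle a_{\ell'}^{\,n}\rangle,
\end{equation}
because if $w=uv$ is such a product, then $\ell=u\ell$ and $w\ell'=u\ell'$ are both lines of $uB$.

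Choose $x\in\ell\cap B$ and $x'\in\ell'\cap B$. Choose $y\in\ell$ and $y'\in\ell'$ with $d(y,wy')\le2R$. In the case that $w\ell'=\ell$, take $y'=x'$ and $y=wx'$. Multiply $w$ on the left by a power of $a_\ell^{\,n}$ and on the right by a power of $a_{\ell'}^{\,n}$, and move $y$ and $y'$ accordingly, so that
$$d(x,y)\le n\tau_\ell/2\qquad\textnormal{and}\qquad d(x',y')\le n\tau_{\ell'}/2.$$
If $y'=x'$, no multiplication on the right is made. These changes do not affect \eqref{double coset}.

Consider the broken geodesic through $x,\ y,\ wy',\ wx',\ wx$. Its second and fourth segments have bounded length, so $[x,wx]$ lies in a bounded neighborhood of $[x,y]\cup w[y',x']$. These two segments lie on distinct lines, unless the second is a point. By bounded overlap, for every line $m$, a subsegment of $[x,wx]$ in the $\delta$-neighborhood of $m$ has length at most $n\tau_m/2$ plus a bounded amount. For large $n$, Theorem~\ref{Greendlinger} gives $w=1$, and this proves \eqref{double coset}.\hfill$\blacksquare$

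\gap
Now let $m_0,m_1,\dots,m_t$ be the distinct lines of members of $\Ncal_nB$ that meet a ball of radius $R$ with center $z$. We may assume that $t\ge1$. By the claim, for each $i\ge1$ there is $w_i\in\Ncal_n$ such that $m_0$ and $m_i$ are lines of $w_iB$. Both $z$ and $w_iB$ lie in the $R$-neighborhoods of these two lines, so $w_iB$ is at a bounded distance from $z$. Hence $w_iw_1^{-1}$ moves $z$ a bounded distance, and it is trivial by Theorem~\ref{Greendlinger}. Thus all the $m_i$ are lines of $w_1B$.
\end{proof}

The orbits in Lemma~\ref{one orbit} are now combined, using the following theorem of Haxell \cite{Haxell}. If the vertices of a finite graph of maximum degree at most $\Delta$ are partitioned into classes of size at least $2\Delta$, then there is a set of pairwise non-adjacent vertices that meets every class.

\begin{proposition}\label{sparse family}
There is a finite-index subgroup $\Gamma'\subset\Gamma$ and a $\Gamma'$-invariant sparse set $\Bcal$ that contains a band in every cell.
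\end{proposition}

\begin{proof}
Choose $n$ so that Theorem~\ref{MSQT} and Lemma~\ref{one orbit} apply, and write $\Ncal=\Ncal_n$. The group $\overline\Gamma=\Gamma/\Ncal$ acts properly on $\Mt/\Ncal$, where every line projects to a closed curve. So the image $K\subset\Mt/\Ncal$ of the union of the lines of $B_1,\dots,B_r$ is compact, and
$$E=\{g\in\overline\Gamma\ :\ d(K,gK)\le2R\}$$
is a finite symmetric set. Let $\gamma_i$ generate the stabilizer of $V_i$. It has infinite order in $\overline\Gamma$. By residual finiteness there is a finite quotient $Q$ of $\overline\Gamma$ in which every element of $E\setminus\{1\}$ is non-trivial, and every $\gamma_i$ has order at least $2r|E|$. Let $\pi:\Gamma\to Q$ be the quotient map, and set $\Gamma'=\ker\pi$.

Define a graph with vertex set $Q\times\{1,\dots,r\}$ by joining distinct vertices $(q,i)$ and $(q',j)$ whenever $q^{-1}q'$ is in the image of $E$. Its maximum degree is at most $r|E|$. Partition the vertices into the classes $q\langle\pi(\gamma_i)\rangle\times\{i\}$. By Haxell's theorem there is a set $I$ of pairwise non-adjacent vertices that meets every class. Define
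$$\Bcal=\{\,gB_i\ :\ g\in\Gamma,\ \ (\pi(g),i)\in I\,\}.$$
This set is $\Gamma'$-invariant. Given a cell $gV_i$, there is $m$ with $(\pi(g\gamma_i^m),i)\in I$, and then $g\gamma_i^mB_i\in\Bcal$ is a band in that cell.

Suppose that $(\pi(g),i)$ and $(\pi(g'),j)$ are in $I$, and that a ball of radius $R$ meets a line of $gB_i$ and a line of $g'B_j$. Then the image of $g^{-1}g'$ in $\overline\Gamma$ lies in $E$. Since no two members of $I$ are adjacent, $i=j$ and $\pi(g)=\pi(g')$. The choice of $Q$ now gives $g^{-1}g'\in\Ncal$. Hence all the marked lines that meet the ball are lines of members of the single orbit $\Ncal gB_i\subset\Bcal$. This orbit is sparse by Lemma~\ref{one orbit}, so $\Bcal$ is sparse.
\end{proof}

\section{Main Theorem}\label{sec: main}

It remains to alter the walls along the marked lines and to check the cells that result.

\begin{theorem}\label{thm: cubical fillings}
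Suppose that $N$ is a cubical manifold made of $c$ ideal cubes, and $M$ is obtained by filling each cusp along a slope of length at least $6$. Then for some $D$ there is a $D$-fold cover of $M$ that has an NPC paving with at most $8cD$ cubes.
\end{theorem}

\begin{proof}
Let $\Gamma'$ and $\Bcal$ be given by Proposition~\ref{sparse family}, and set $M'=\Mt/\Gamma'$. Start with the disjoint union of the walls. For each marked line, glue together the two walls that contain it along that line. The core curve of each band in $\Bcal$ is now a closed curve in this space, so the disc of the band can be attached along it. Call the result $Y$. By Lemma~\ref{local structure}(1) the natural map $Y\to\Mt$ is locally injective. It extends $\Gamma'$-equivariantly to an immersion of a thin 3-dimensional regular neighborhood $U$ of $Y$. Let $\Sigma'$ be the immersed surface $\bdy U$.

In other words, $\Sigma'$ is produced in three steps. First, each wall is replaced by two nearby parallel copies. Second, in a cross-section of each marked line, the resulting pattern $\#$ is replaced by four disjoint arcs, one running around each quadrant. For a band $B\in\Bcal$ in a cell $V$, the copies of the faces of $B$ that lie inside $V$ have now been joined into an annulus. Third, this annulus is compressed along the disc of $B$.

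The surface $\Sigma'$ is in general position, and it projects to a closed surface in $M'$. It has eight triple points near each unmarked vertex, and no others. By Proposition~\ref{dual paving}, it suffices to show that every cell of $\Sigma'$ is flag. The number of preimages in $U$ of a point is constant on the interior of such a cell. Call this number the \emph{depth} of the cell. It is at most $3$.

\gap
\textbf{Depth 3.} There is one such cell for each unmarked vertex, and it is a cube.

\gap
\textbf{Depth 2.} Take the union of the unmarked edges and delete the unmarked vertices. There is one cell for each component $T$ of the result. The four unmarked edges at a marked vertex lie in the wall orthogonal to the marked line. By Lemma~\ref{local structure}(3), $T$ is an open edge, or a cross formed by four edges, or two crosses that share the short side of a turn $h_j$. In the last case both marked lines lie in $A_j$, so both crosses lie in the other wall through the short side. Thus $T$ is a tree with $2$, $4$ or $6$ ends that lies in a wall. The cell is the product of an interval with a thin neighborhood of $T$ in this wall, cut off near the ends of $T$. So it is a prism over a polygon with $4$, $8$ or $12$ sides.

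\gap
\textbf{Depth 1.} Take the disjoint union of the faces, glue them along marked sides only, and attach the discs. There is one cell for each component $P$ of the result. By Lemma~\ref{local structure}(2) and (3), $P$ is one of the following:
\begin{enumerate}
\item[(i)] one hexagon with no marked side;
\item[(ii)] four hexagons that share a marked edge;
\item[(iii)] a face $h_j'$, with three more hexagons attached along each of its two marked sides;
\item[(iv)] a band and its disc, with two more hexagons attached along each rung.
\end{enumerate}
The hexagons in (ii), and the additional ones in (iii) and (iv), have exactly one marked side.

In each case $P$ is collapsible and the cell is a thickening of $P$, so it is a ball. Let $\bdy P$ be the graph formed by the unmarked sides of the hexagons in $P$. The cell has two kinds of faces. A face of the first kind lies on a sheet that crosses $P$ along $\bdy P$. Such a sheet continues past a marked vertex without a corner, so there is one of these faces for each component of the complement in $\bdy P$ of the unmarked vertices. Two of them share an edge at each unmarked vertex. Let $G$ be the graph with a vertex for each face of the first kind, and an edge for each unmarked vertex of $\bdy P$. The faces of the second kind run parallel to $P$. They are pairwise disjoint discs, and they correspond to the complementary regions of $G$ in the boundary sphere. So the dual triangulation is obtained from $G$ by coning off these regions. By Lemma~\ref{coning}, it is enough to show that $G$ has no cycle of length less than $4$, and that each region is bounded by an induced cycle.

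In case (i) the hexagon has at most two marked vertices, so $G$ is a cycle of length at least $4$. In the other cases, a hexagon with one marked side has four unmarked vertices. It contributes a path of length $4$ to $G$ whose interior vertices have degree $2$. Call this a \emph{long path}.

In case (ii), $G$ consists of two vertices joined by four long paths. In case (iii), the two ends of the short side give a single vertex $u$, and the other ends of the marked sides give vertices $v_1,v_2$. There are three long paths from $u$ to each $v_i$, and a path of length $2$ from $v_1$ to $v_2$. In both cases all cycles have length at least $8$, and the regions are bounded by embedded cycles. These are induced, because no edge of $G$ joins two vertices of degree greater than $2$.

In case (iv), suppose that the band has $k$ rungs. Each component of its boundary contains $k$ unmarked vertices, so it gives a cycle of length $k$ in $G$. Call these two disjoint cycles $Z^+$ and $Z^-$. The ends of the $j$-th rung give vertices $u_j^\pm\in Z^\pm$, and the rest of $G$ consists of two long paths from $u_j^+$ to $u_j^-$ for each $j$. The arcs of $Z^+$ and $Z^-$ from $u_{j-1}^\pm$ to $u_j^\pm$ have lengths $(1,1)$ if $h_j$ is straight, and $(0,2)$ or $(2,0)$ if it is a turn. Every cycle in $G$ other than $Z^\pm$ contains two long paths, so all cycles have length at least $6$. The regions are bounded by the following embedded cycles:
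\begin{itemize}
\item $Z^+$ and $Z^-$, which correspond to the two sides of the disc;
\item for each rung, the cycle formed by its two long paths;
\item for each $h_j$, the cycle formed by a long path at each of its rungs, together with the two arcs from $u_{j-1}^\pm$ to $u_j^\pm$.
\end{itemize}
An edge that joins non-consecutive vertices of one of these cycles would have to lie in $Z^+$ or $Z^-$. But a cycle of the second or third kind meets each of $Z^\pm$ in an arc of length at most $2$, and $k\ge6$. So all the cycles are induced.

\gap
\textbf{Depth 0.} These cells are obtained from the old cells $C$ by erasing the marked edges and cutting along the discs. The set $\Bcal$ contains a band in $C$, and $\Gamma'$ contains a finite-index subgroup of the stabilizer of $C$. So the discs cut the solid cylinder $C$ into compact balls.

Let $S$ be a component of the subgraph of $L_C$ in Lemma~\ref{local structure}(4). If $S$ is a path, the corresponding faces merge into one disc. In the dual triangulation, the open star of $S$ is replaced by the cone on its boundary. If $S$ is the cycle of a band, then each half of the band merges with a copy of the disc. In the dual triangulation, the open star of $S$ is removed and both of its boundary cycles are coned off. The closed stars of the various $S$ are disjoint. What is left of $L_C$ after the open stars are removed is a full subcomplex, so it is flag. By Lemma~\ref{lattice lemma}(2) and (3), the cycles that are coned off are induced and have length at least $6$. So these cells are flag by Lemma~\ref{coning}.

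\gap
Thus $M'$ has an NPC paving with one cube for each triple point of the image of $\Sigma'$. The preimage of $\Sigma$ in $M'$ has $cD$ vertices, where $D=[\Gamma:\Gamma']$, so there are at most $8cD$ cubes.
\end{proof}

\subsection{The Figure-Eight Knot}
Let $\zeta=e^{\pi i/3}$. The group $\PGL(2,\ZZ[\zeta])$ preserves the tessellation of $\HH^3$ by regular ideal tetrahedra that contains the tetrahedron $(\infty,0,1,\zeta)$, and it acts transitively on the triangles. The ideal vertices are the points of the projective line over $\QQ(\zeta)$. Since $\ZZ[\zeta]/2\cong\FF_4$, reduction modulo $2$ assigns to each of them one of the five points of the projective line over $\FF_4$, called its \emph{color}. The following is a form of the classical decomposition of a regular ideal cube into five regular ideal tetrahedra.

\begin{lemma}\label{five colors}
For each color $\kappa$, the edges that have an endpoint of color $\kappa$ are the edges of a tessellation by regular ideal cubes. In particular, the quotient of $\HH^3$ by a torsion-free finite-index subgroup of the level $2$ congruence subgroup of $\PSL(2,\ZZ[\zeta])$ is cubical.
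\end{lemma}

\begin{proof}
The two tetrahedra that contain the triangle $(\infty,0,1)$ have fourth vertices $\zeta$ and $\bar\zeta$, and these five points have five different colors. By transitivity the same is true for any two tetrahedra that share a face. Call a tetrahedron \emph{central} if it has no vertex of color $\kappa$. Then the four neighbors of a central tetrahedron are not central. Every other tetrahedron has exactly one central neighbor, across the face opposite to its vertex of color $\kappa$. A central tetrahedron and its four neighbors form a regular ideal cube, so these cubes tile $\HH^3$. The edges of the cubes are the edges with an endpoint of color $\kappa$. Around any other edge there are two central tetrahedra, opposite to each other, so this edge is a diagonal of a common face of two cubes. Hence the cubes meet face to face.
\end{proof}

For example, the quotient by the level $2$ congruence subgroup itself is the complement of a five-component chain link \cite{BR}, so Theorem~\ref{thm: cubical fillings} applies to surgeries on that link.

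\begin{theorem}\label{thm: figure eight}
Suppose that $p,q$ are coprime, $p$ is even, and $p^2+12q^2>100$. Then $p/q$ surgery on the figure-eight knot has a finite cover with an NPC paving.
\end{theorem}

\begin{proof}
The knot complement is $\HH^3/\Lambda$, where $\Lambda\subset\PSL(2,\ZZ[\zeta])$ has finite index, and the meridian and longitude are the translations by $1$ and $\pm2\sqrt{-3}$, see \cite{Riley,Thurston}. Let $\Lambda_2\subset\Lambda$ be the kernel of reduction modulo $2$. Then $N=\HH^3/\Lambda_2$ is cubical by Lemma~\ref{five colors}.

The surgery slope is the translation by $t=p\pm2q\sqrt{-3}$. Since $p$ is even, this translation lies in the normal subgroup $\Lambda_2$. Hence the covering $N\to\HH^3/\Lambda$ extends to an unbranched covering of the surgered manifold by a Dehn filling $M$ of $N$, in which each cusp is filled along a lift of this slope.

Given a cusp of $N$, move a corresponding ideal vertex to $\infty$ by an element of $\Lambda$. This permutes the five colors, and it takes the filling slope to $\pm t$. The edges of the cubes at $\infty$ then end at the points of $\ZZ[\zeta]$ if $\infty$ has the chosen color, and at the points of a coset of $2\ZZ[\zeta]$ otherwise. So the edges of the cusp triangulation have Euclidean length at most $2$ in these coordinates, and the length of the slope is at least
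$$|t|/2=\tfrac12\sqrt{p^2+12q^2}>5.$$
Theorem~\ref{thm: cubical fillings} now applies to $M$.
\end{proof}

If $p$ is even then $q$ is odd, so $p^2+12q^2\le100$ only when $|q|=1$ and $|p|\le8$. The hyperbolicity of $M$ in Theorem~\ref{main thm}(a) was shown in Section~\ref{sec: cubical}. Therefore Theorem~\ref{main thm} follows from Theorems~\ref{thm: cubical fillings} and \ref{thm: figure eight}.

\gap
Finally, here is what prevents the argument from answering the general question. Hexagonal faces are used because a face can lose two of its corners in the cut-and-paste operation. Solid tori are used because one disc cuts a solid torus into a ball however long it is, so the discs can be made as rare as necessary. A complementary region that is a handlebody of higher genus needs a number of discs proportional to the degree of the cover, and Proposition~\ref{sparse family} does not supply that many. The surgeries on the figure-eight knot with $p$ odd are also left open, because the slope does not lift to the cubical cover.

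\end{document}
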